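\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Real orbits on real spherical spaces]
{Orbits of real reductive groups \\ on real loci of real spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\aX}{\mathfrak{a}_X}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\Ru}[1]{#1_{\mathrm{u}}}
\renewcommand{\phi}{\varphi}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ho}{\mathrm{H}^1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
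\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $G$ be any connected reductive group over $\RR$ and let $X$ be a homogeneous $G$-variety on which a minimal parabolic $\RR$-subgroup has an open orbit. We identify the $G(\RR)$-orbits on $X(\RR)$ with the orbits of a Weyl group on an explicit affine space over $\mathbb{F}_2$, and we list them by Kac labelings. This extends the results of S.~Cupit-Foutou and D.~A.~Timashev on symmetric spaces and on spherical spaces of split groups. We also find the real orbits on toroidal compactifications of $X$, together with their closure order. The description fails as soon as the generic orbits of the minimal parabolic subgroup are allowed to have codimension one.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group and $X=G/H$ a homogeneous variety, both defined over $\RR$. The real locus $X(\RR)$ is a finite union of $G(\RR)$-orbits, which we call the \emph{real orbits}. The model for their classification is the law of inertia. A non-degenerate real quadratic form is equivalent to a sum of squares with signs. For a generic form these signs can be read off from the corner minors. Two sequences of signs give equivalent forms exactly when they differ by a permutation.

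Correcting a statement of Borel and Ji \cite{BJ}, Cupit-Foutou and Timashev proved a theorem of this shape for symmetric spaces of semisimple groups \cite[Thms.\,4.1,\,4.3]{CFT1}. There the real orbits are represented by the points of order $\le2$ in an orbit of a split torus, and equivalence is given by a twisted action of an extension of the little Weyl group. They asked for a generalization to spherical spaces, and in \cite{CFT2} they treated the case of \emph{split} $G$ by means of reflection operators on real Borel orbits. These operators satisfy the braid relations if $X$ has no adjacent simple spherical roots of equal length, but not in general. For non-split $G$, the open orbits of a minimal parabolic subgroup of $G(\RR)$ are parametrized in \cite[\S2.1]{DKKS}. For spaces with a wonderful compactification, Knop and Zhgoon \cite{KZ} constructed a monodromy action which bounds the number of real orbits from above. To our knowledge, it has not been determined which of the open parabolic orbits lie in the same real orbit.

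We settle this question for every $G$ and every \emph{real spherical} $X$, that is, whenever a minimal parabolic $\RR$-subgroup $P$ has an open orbit in $X$. This class contains all symmetric spaces and all spherical spaces, and for groups that are not quasi-split it is larger. The answer is a bijection
$$X(\RR)/G(\RR)\simeq(\eta+\Xi^*)/(\Gamma\rtimes W_1).$$
Here $\Xi^*$ is the cocharacter lattice of a split torus attached to $X$, $\Gamma$ is an explicit lattice between $2\Xi^*$ and $\Xi^*$, $W_1$ is a standard parabolic subgroup of the restricted Weyl group, and $\eta$ records at most one sign for each simple restricted root. The orbit of a generic real point is read off from the signs of the $P$-eigenfunctions at that point. In particular, a Weyl group action exists with no condition on spherical roots, once one divides by $\Gamma$.

We deduce a description of the real orbits, with their closure order, on the toroidal compactifications of Knop and Kr\"otz \cite{KK}. For wonderful varieties of split groups this gives an exact count in place of the upper bound in \cite{ACF}. Two examples mark the limits of the result. The extra translations in $\Gamma$ cannot be absorbed into a Weyl group action. Moreover, if the generic $P$-orbits have codimension one, there may be no $P$-orbit which meets all real orbits. For an arbitrary explicitly given $H$, the set $X(\RR)/G(\RR)=\Ker[\Ho(\RR,H)\to\Ho(\RR,G)]$ can still be computed by the algorithms of \cite{BdG}. Our description does not require computing either cohomology set.

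The proof follows the signs of $P$-eigenfunctions across real $P$-stable hypersurfaces. A similar way of counting connected components was used for double Bruhat cells in \cite{SSVZ}. The reduction to rank one is the familiar one used in \cite{CFT2,KZ}. The main new point is Proposition~\ref{types}: a wall that matters borders either all components of the open $P$-orbit, or exactly those on which one function of weight $2\alpha$ is negative. The passage to labelings is due to Kac \cite{Kac}; see \cite{BoT} for its use in Galois cohomology.

Section~\ref{notation} fixes the notation. Section~\ref{general} deals with the real locus of the open $P$-orbit and its walls, and Section~\ref{rank1} determines the walls. The classification is proved in Section~\ref{results} (Theorems~\ref{main}, \ref{Weyl} and~\ref{toroidal}), which ends with the examples.

\section{Notation and standing assumptions}
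\label{notation}

\subsection{\relax}

Varieties and algebraic groups are identified with their sets of complex points, and a bar denotes complex conjugation. ``Real'' means defined over $\RR$. The superscript $\circ$ denotes the identity component, taken in the classical topology for groups of real points. The unipotent radical of a group $J$ is $\Ru J$. The dual of a lattice $\Lambda$ is $\Lambda^*$, and $\Lambda_\QQ=\Lambda\otimes\QQ$.

We use the following theorems of Mostow \cite{Mos1,Mos2}. A real linear algebraic group $J$ has a real Levi subgroup, and every real reductive subgroup of $J$ is conjugate into it by $\Ru J(\RR)$. A real reductive subgroup of a real semisimple group is stable under some Cartan involution.

\subsection{\relax}

Throughout, $G$ is a real connected reductive group, $A$ is a maximal $\RR$-split torus, and $P=L\ltimes U$ is a minimal real parabolic subgroup with $L=Z_G(A)$. We have $L=MA$, where $M$ is the largest connected anisotropic subgroup of $L$. The group $M(\RR)$ is compact and connected. By \cite[14.4]{BT1},
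\begin{equation}\label{components}
G(\RR)=G(\RR)^\circ A(\RR),\qquad P(\RR)=P(\RR)^\circ A(\RR).
\end{equation}
Let $\Delta$ be the set of simple restricted roots. For $\alpha\in\Delta$ we have the coroot $\alpha^\vee$, with $\pair\alpha{\alpha^\vee}=2$, and the parabolic subgroup $P_\alpha\supset P$ with Levi subgroup $L_\alpha\supset L$ of semisimple real rank one.

\subsection{\relax}

We fix a real homogeneous $G$-variety $X$ with $X(\RR)\ne\varnothing$ and assume that $P$ has an open orbit $\OO\subseteq X$. Then $\OO(\RR)$ is dense in the manifold $X(\RR)$. For any real group $J$ and any real homogeneous $J$-variety, the $J(\RR)^\circ$-orbits on the real locus are open, so they are its connected components.

A point of a closed subvariety of a smooth variety is called \emph{simple} if the subvariety, with its reduced structure, is a smooth hypersurface near that point.

\section{Generalities on real spherical spaces}
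\label{general}

\subsection{The slice and the chambers}

The quotient $\EE=\OO/U$ is homogeneous under $L$. We write $[x]\in\EE$ for the image of $x\in\OO$. Let $A_0$ be the kernel of the action of $A$ on $\EE$. Since $A$ is central in $L$, the split torus $A_X=A/A_0$ acts freely. Let $\Xi$ be its character lattice and put $\aX=\Xi^*\otimes\RR$. Cocharacters of $A$ and coroots are regarded as vectors of $\aX$ by projection.

The stabilizer in $A_0U$ of a point of $\OO(\RR)$ maps onto $A_0$, so it contains a $U(\RR)$-conjugate of $A_0$. We may therefore choose a base point $x_0\in\OO(\RR)$ fixed by $A_0$. Put $H=G_{x_0}$. The \emph{slice} $Z=Ax_0\simeq A_X$ maps isomorphically onto $A[x_0]$. Its points of order $\le2$ are
$$z_y=y(-1)\,x_0\qquad(y\in\Xi^*).$$

Let $\Lambda$ be the group of characters $\chi$ of $A$ for which there is a nonzero $MU$-invariant regular function $f_\chi$ on $\OO$ with $f_\chi(a^{-1}x)=\chi(a)f_\chi(x)$. Such a function has no zeros and is unique up to a scalar. We normalize it by $f_\chi(x_0)=1$, which makes it real.

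We call the connected components of $\OO(\RR)$ \emph{chambers}, and we denote by $c_y$ the chamber containing $z_y$. The next lemma is a version of results in \cite[\S2]{CFT2} and \cite[\S2.1]{DKKS}. Its proof does not use the openness of $\OO$.

\begin{lemma}\label{chambers}
We have $2\Xi\subseteq\Lambda\subseteq\Xi$, and hence $2\Lambda^*\subseteq\Xi^*\subseteq\Lambda^*$. The map $y\mapsto c_y$ identifies $\Xi^*/2\Lambda^*$ with the set of chambers, and
\begin{equation}\label{signs}
\sgn f_\chi=(-1)^{\pair\chi y}\quad\text{on }c_y\qquad(\chi\in\Lambda).
\end{equation}
The $P(\RR)$-orbits in $\OO(\RR)$ correspond to $\Xi^*/\Gamma_P$, where $\Gamma_P$ is generated by $2\Lambda^*$ and the cocharacters of $A$.
\end{lemma}

\begin{proof}
We have $\EE/A=M/M_1$, where $M_1=\{m\in M\mid m[x_0]\in A[x_0]\}$. Suppose that a coset $gM_1$ is real, and write $g=k\exp\ii\zeta$ with $k\in M(\RR)$ and $\zeta\in\operatorname{Lie}M(\RR)$. Then $\bar g^{-1}g=\exp2\ii\zeta$ lies in $M_1$. This element is semisimple with positive eigenvalues, so the algebraic group $M_1$ contains $\exp\CC\zeta$. Hence $M(\RR)$ is transitive on $(M/M_1)(\RR)$. Taking $g\in M_1$, we also see that $M_1(\RR)$ meets every component of $M_1$ and is thus Zariski dense in it.

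Real points in one $U$-orbit lie in one $U(\RR)$-orbit, since unipotent groups have trivial Galois cohomology. We conclude that $\OO(\RR)=U(\RR)M(\RR)Z(\RR)$, so every chamber is some $c_y$. Formula \eqref{signs} follows by evaluating at $z_y$.

Define a real homomorphism $\kappa:M_1\to A_X$ by $m[x_0]=\kappa(m)[x_0]$. The subgroup $C=\kappa(M_1(\RR))$ of $A_X(\RR)$ is compact, so it consists of elements of order $\le2$. By density, $C=\kappa(M_1)$. Therefore $\EE/M\simeq A_X/C$, and $\Lambda$ is the character lattice of $A_X/C$. This gives the inclusions, and shows that $y(-1)\in C$ if and only if $y\in2\Lambda^*$.

If $y-y'\in2\Lambda^*$, then $[z_y]\in M_1(\RR)[z_{y'}]$, whence $z_y\in U(\RR)M(\RR)z_{y'}$ and $c_y=c_{y'}$. The converse follows from \eqref{signs}. The last claim follows from \eqref{components}.
\end{proof}

\subsection{Walls}

Put $\partial\OO=X\setminus\OO$. By a \emph{color} we mean a $P$-stable prime divisor $D\subset X$. It defines a vector $\nu_D\in\Lambda^*$ by $\pair\chi{\nu_D}=\ord_Df_\chi$. We say that $D$ is a \emph{wall} of a chamber $c$ if the closure of $c$ in $X(\RR)$ contains a simple point of $\partial\OO$ lying on $D$. Near such a point, $\partial\OO(\RR)$ is a smooth real hypersurface, one side of which lies in $c$.

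\begin{lemma}\label{crossing}
\begin{enumerate}
\item If $D$ is a wall of $c_y$, then $\nu_D\in\Xi^*$, and the chamber on the other side of $D$ is $c_{y+\nu_D}$.
\item Two chambers lie in the same real orbit if and only if one is obtained from the other by crossing a sequence of walls and applying an element of $A(\RR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a real local equation of $D$ at the simple point in question. Near this point $f_\chi$ is the product of $s^{\pair\chi{\nu_D}}$ and a unit. If $c_{y'}$ is the chamber on the other side, then \eqref{signs} gives $y'-y-\nu_D\in2\Lambda^*$. This proves (1).

The non-simple points of $\partial\OO$ form a closed real subvariety of codimension $\ge2$ in $X$. Removing its real points does not disconnect any component of $X(\RR)$. So two chambers lie in one component exactly when they are joined by a sequence of wall crossings. Now (2) follows from \eqref{components}.
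\end{proof}

\section{Reduction to rank one}
\label{rank1}

\subsection{Subgroups of rank one groups}

Let $S$ be an adjoint $\RR$-simple group of real rank one. Let $F$ be the variety of conjugates of a minimal real parabolic subgroup, and let $d=\dim F$. The set $F(\RR)$ is the sphere at infinity of the Riemannian symmetric space $Y$ of $S(\RR)^\circ$, and $\dim Y=d+1$.

Let $J\subseteq S$ be a real subgroup with an open orbit $F^0\subseteq F$, and put $\partial F^0=F\setminus F^0$. Such subgroups were classified in \cite{Kim}, see also \cite{KM}. We need only a small part of the classification, which we prove directly. We single out three types of $J$:
\begin{itemize}
\item[(U)] $d=1$ and $\dim\Ru J=1$;
\item[(C)] $d\ge2$ and $\dim\Ru J=d-1$;
\item[(Q)] $S=PSO(q)$ for a real quadratic form $q$ with one positive and $d+1$ negative squares, and $J^\circ$ is the identity component of the stabilizer of a non-isotropic line $\CC w$.
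\end{itemize}
In type (Q), $F$ is the quadric $\{q=0\}$. The line $\CC w$ is the only non-isotropic line fixed by $J^\circ$, so it is $J$-stable and we may take $w$ real.

If $\Ru J\ne1$, the Borel--Tits construction \cite{BT2} attaches to $\Ru J$ a parabolic subgroup $P(J)\supseteq J$ whose unipotent radical contains $\Ru J$. The construction commutes with conjugation in $S$ and with complex conjugation. Thus $P(J)$ is a proper real parabolic subgroup, and hence a minimal one.

\begin{lemma}\label{spheres}
If $\partial F^0$ has a simple real point, then $J$ is of type \textup{(U)}, \textup{(C)} or \textup{(Q)}. Moreover:
\begin{enumerate}
\item In type \textup{(U)}, $F^0(\RR)$ is connected.
\item In type \textup{(C)}, exactly one irreducible component $E$ of $\partial F^0$ meets the open $P(J)$-orbit. It contains $\partial F^0(\RR)$, and the closure of each component of $F^0(\RR)$ contains a simple point of $\partial F^0$. No nontrivial $\RR$-split torus of $J$ fixes a point of $F^0$.
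\item In type \textup{(Q)}, $\partial F^0$ is the smooth section of $F$ by the hyperplane $w^\perp$. It has no real points if $q(w)>0$. If $q(w)<0$, then each of its irreducible components has real points, and these lie in the closure of each component of $F^0(\RR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A real point lies in $F^0$ if and only if its $J(\RR)^\circ$-orbit is open in $F(\RR)$. If $\partial F^0$ has a simple real point, then $\partial F^0(\RR)$ is nonempty of dimension $d-1$.

Suppose first that $R=\Ru J\ne1$. Choose real Levi decompositions $J=J'\ltimes R$ and $P(J)=L'\ltimes U'$ with $J'\subseteq L'$. Let $A'$ be the one-dimensional split central torus of $L'$; it is the only nontrivial split torus in $L'$. The open $P(J)$-orbit in $F$ contains $F^0$. We identify it with $U'$, on which $R$ acts by left translations and $J'$ by conjugation. By the Bruhat decomposition, $F(\RR)=U'(\RR)\cup\{\infty\}$, where $\infty$ is fixed by $P(J)$. Choose a real $J'$-stable complement $\ee$ to $\operatorname{Lie}R$ in $\operatorname{Lie}U'$ compatible with the lower central series. Then $(r,v)\mapsto r\exp v$ is a $J'$-equivariant isomorphism $R\times\ee\to U'$. Thus the $J$-orbits in $U'$ correspond to the $J'$-orbits in $\ee$.

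If $\ee=0$, then $\partial F^0(\RR)=\{\infty\}$. This has dimension $d-1$ only if $d=1$, which is type (U), and then $F^0(\RR)\simeq\RR$.

Let $\ee\ne0$. The group $J'(\RR)$ has an open orbit in $\ee(\RR)$, so it is not compact, and $J'\supseteq A'$. The group $A'(\RR)^\circ$ contracts $\ee(\RR)$ to the origin. Hence $(\ee(\RR)\setminus0)/A'(\RR)^\circ$ is a sphere, on which the compact group $J'(\RR)/A'(\RR)^\circ$ acts with an open orbit. Such an orbit is also closed, so all orbits on this sphere are open. It follows that
$$\partial F^0(\RR)=R(\RR)\cup\{\infty\}.$$
This set has dimension $d-1$ exactly when $\dim\ee=1$, which is type (C). In that case $F^0=R\exp(\ee\setminus0)$, and $E$ is the closure of $R$. The points of $R(\RR)$ are simple and lie in the closures of both components of $F^0(\RR)$. A nontrivial split torus of $J$ projects onto $A'\subseteq J'$, which fixes no nonzero vector of $\ee$. This proves (2).

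Now suppose that $J$ is reductive. It is stable under a Cartan involution, so $J(\RR)^\circ$ has a totally geodesic orbit $Y'\subseteq Y$ and contains the transvections along $Y'$. If $Y'=Y$, then $J=S$ and $\partial F^0$ is empty. Let $Y'\ne Y$, and let $Y'(\infty)\subset F(\RR)$ be the sphere at infinity of $Y'$. Since $Y$ has strictly negative curvature, following normal geodesics to infinity gives an equivariant homeomorphism of the unit normal bundle of $Y'$ onto $F(\RR)\setminus Y'(\infty)$. There is an open orbit in this set. So the compact stabilizer of a point of $Y'$ has an open orbit on the unit normal sphere, and as above all its orbits there are open. Therefore $\partial F^0(\RR)=Y'(\infty)$.

If there is a simple real point, then $Y'$ is a totally geodesic hypersurface. An irreducible symmetric space containing such a hypersurface has constant curvature \cite{Iw}. Hence $S=PSO(q)$, and $Y'$ is cut out by $w^\perp$ for some $w$ with $q(w)<0$. The group $J(\RR)^\circ$ preserves $Y'$ and contains its transvections, which generate $SO_{1,d}(\RR)^\circ$. So $J$ is of type (Q).

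Finally, in type (Q) the complement of $w^\perp$ in $F$ is a smooth affine quadric in the space $w^\perp$, homogeneous under $SO(w^\perp)$. The section of the sphere $F(\RR)$ by $w^\perp$ is empty if $q(w)>0$, and is an equator if $q(w)<0$. This proves~(3).
\end{proof}

\begin{remark}
Type (C) has no counterpart for split groups. It occurs for every $S$ with $d\ge2$: take $J=A'R$, where $R\subset U'$ is a real subgroup of codimension one.
\end{remark}

\subsection{Types of simple roots}

Fix $\alpha\in\Delta$. Let $F=P_\alpha/P$, with base point $o$. The group $P_\alpha$ acts on $F$ through an adjoint $\RR$-simple group $S_\alpha$ of real rank one. Put $X_\alpha=P_\alpha\OO$. For $x\in X_\alpha$, let $J_x\subseteq S_\alpha$ be the image of the stabilizer $(P_\alpha)_x$. A color $D$ meets $X_\alpha$ if and only if it is \emph{moved} by $P_\alpha$, that is, $P_\alpha D\ne D$.

For $x\in\OO(\RR)$ we have two smooth surjective real morphisms
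\begin{equation}\label{corr}
X_\alpha\longleftarrow P_\alpha\longrightarrow F,\qquad g\mapsto gx\quad\text{and}\quad g\mapsto g^{-1}o.
\end{equation}
They match the $P$-stable subvarieties of $X_\alpha$ with the $J_x$-stable subvarieties of $F$, preserving codimensions and simple points. The orbit $\OO$ corresponds to the open orbit $F^0_x=J_xo$. A color $D$ moved by $P_\alpha$ corresponds to a divisor $E_x(D)$ whose components are permuted transitively by $J_x$. Any other point of $\OO(\RR)$ has the form $px$ with $p\in P$, where $p$ need not be real, and
\begin{equation}\label{change}
J_{px}=pJ_xp^{-1},\qquad E_{px}(D)=pE_x(D).
\end{equation}
So the type of $J_x$, if it has one, is the same on all chambers. We call it the \emph{type of}~$\alpha$.

If $\alpha$ is of type (C), let $D_\alpha$ be the color for which $E_x(D_\alpha)$ is the divisor $E$ of Lemma~\ref{spheres}(2). By \eqref{change} and the equivariance of $P(J)$, it does not depend on $x$.

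If $\alpha$ is of type (Q), let $\CC w_x$ be the non-isotropic line fixed by $J_x$. The map $x\mapsto\CC w_x$ is a real $P_\alpha$-equivariant morphism on $X_\alpha$. Let $e$ be a real isotropic vector representing $o$, and put
$$\phi_\alpha(x)=\frac{(e,w_x)^2}{q(w_x)},$$
where $(\cdot,\cdot)$ is the bilinear form of $q$. This is a real $P$-eigenfunction of weight $2\alpha$, well defined up to a positive factor. Its character is real, hence trivial on $MU$. Thus $2\alpha\in\Lambda$ and $\phi_\alpha=\phi_\alpha(x_0)f_{2\alpha}$. For $x\in\OO(\RR)$, we have $\phi_\alpha(x)>0$ exactly when $J_x(\RR)$ is compact.

\begin{proposition}\label{types}
Roots of types \textup{(C)} and \textup{(Q)} lie in $\Xi_\QQ$. Let $\alpha\in\Delta$, let $D$ be a color moved by $P_\alpha$, and let $c$ be a chamber.
\begin{enumerate}
\item If $\alpha$ is of type \textup{(C)}, then $D$ is a wall of $c$ if and only if $D=D_\alpha$.
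\item If $\alpha$ is of type \textup{(Q)}, then $D$ is a wall of $c$ if and only if $\phi_\alpha<0$ on $c$. If in addition $\alpha\notin\Xi$, then $P_\alpha$ moves exactly one color, and $\nu_D=\frac12\alpha^\vee$.
\item If $\alpha$ is of neither of these types and $D$ is a wall of $c$, then the chamber on the other side of $D$ lies in $P(\RR)c$.
\end{enumerate}
\end{proposition}

\begin{proof}
In type (Q) we have seen that $2\alpha\in\Lambda$. In type (C), the image of $A_0^\circ$ in $S_\alpha$ is a split torus of $J_{x_0}$ fixing $o$. It is trivial by Lemma~\ref{spheres}(2). So $\alpha$ vanishes on $A_0^\circ$, which means that $\alpha\in\Xi_\QQ$.

Take $x\in c$. If the closure of $c$ contains a simple point of $\partial\OO$ on $D$, then it contains a neighborhood of this point in $D(\RR)$. This neighborhood is Zariski dense in $D$, so it meets $X_\alpha$. Thus $D$ is a wall of $c$ if and only if some path in $X_\alpha(\RR)$ starts at $x$, ends at a simple point of $\partial\OO$ on $D$, and stays in $\OO$ until then. The maps \eqref{corr} make $P_\alpha(\RR)^\circ$ a fiber bundle over the component of $x$ in $X_\alpha(\RR)$, and also over $F(\RR)$. Lifting paths, we obtain the following criterion:
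\begin{quote}
$D$ is a wall of $c$ if and only if the closure of the component of $o$ in $F^0_x(\RR)$ contains a simple point of $\partial F^0_x$ lying on $E_x(D)$.
\end{quote}
With Lemma~\ref{spheres}, this proves (1) and the first claim of (2).

In (3), the criterion shows that $\alpha$ is of type (U). The chamber on the other side contains a point $gx$ with $g\in P_\alpha(\RR)^\circ$. Since $F^0_x(\RR)$ is connected, $g^{-1}o=ho$ for some $h\in(P_\alpha)_x(\RR)^\circ$. Then $gh\in P(\RR)$ and $gx=ghx$, as required.

It remains to prove the second claim of (2). The hyperplane section $\partial F^0_x$ is irreducible if $d\ge2$, and consists of two points if $d=1$. So $P_\alpha$ moves exactly one color, unless $d=1$ and $J_x$ fixes both points. In the latter case $S_\alpha=SO(q)$ and $J_x$ is a torus fixing the vector $w_x$. Then $gx\mapsto(e,gw_x)$ is a real $P$-eigenfunction of weight $\alpha$, so that $\alpha\in\Lambda\subseteq\Xi$.

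Let $D$ be the only color moved by $P_\alpha$, and let $\chi\in\Lambda$ satisfy $\pair\chi{\alpha^\vee}=0$. After replacing $\chi$ by a multiple, we can extend it to a real character of $P_\alpha$. The function
\begin{equation}\label{function}
g\longmapsto\chi(g)f_\chi(gx)
\end{equation}
on $P_\alpha$ is left $P$-invariant. It therefore descends to a rational function on $F$ with divisor $\pair\chi{\nu_D}E_x(D)$. As $F$ is projective, $\pair\chi{\nu_D}=0$. Hence $\nu_D$ is proportional to $\alpha^\vee$ in $\aX$. The hyperplane $w_x^\perp$ is transversal to $F$, so $\pair{2\alpha}{\nu_D}=\ord_D\phi_\alpha=2$. This gives $\nu_D=\frac12\alpha^\vee$.
\end{proof}

\section{Results}
\label{results}

\subsection{Combinatorial description of real orbits}

The roots of type (Q) are linearly independent elements of $\Xi_\QQ$. We can thus choose $\eta\in\aX$ such that, for each of them,
$$\pair{2\alpha}\eta=\begin{cases}0&\text{if }\phi_\alpha(x_0)>0,\\1&\text{if }\phi_\alpha(x_0)<0.\end{cases}$$
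By \eqref{signs}, we then have
\begin{equation}\label{signphi}
\sgn\phi_\alpha=(-1)^{\pair{2\alpha}{\eta+y}}\quad\text{on }c_y.
\end{equation}
To a root $\alpha\in\Delta$ we attach the following transformations of $\aX$, called its \emph{moves}.
\begin{itemize}
\item[(a)] If $\alpha$ is of type (C): the translation by $\nu_{D_\alpha}$.
\item[(b)] If $\alpha$ is of type (Q), $\alpha\in\Xi$, and $\phi_\alpha(x_0)<0$: the translations by $\nu_D$ for the one or two colors $D$ moved by $P_\alpha$.
\item[(c)] If $\alpha$ is of type (Q) and $\alpha\notin\Xi$: the reflection $s_\alpha(\xi)=\xi-\pair\alpha\xi\alpha^\vee$.
\end{itemize}
The remaining roots have no moves. Let $\tW$ be the group generated by all moves and by the translations in $\Gamma_P$.

\begin{theorem}\label{main}
Let $G$ be a real connected reductive group and let $X$ be a real spherical homogeneous $G$-variety with $X(\RR)\ne\varnothing$. The group $\tW$ preserves $\eta+\Xi^*$, and the map $\eta+y\mapsto G(\RR)z_y$ induces a bijection
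$$(\eta+\Xi^*)/\tW\simeq X(\RR)/G(\RR).$$
A point $x\in\OO(\RR)$ lies in $G(\RR)z_y$ whenever $\sgn f_\chi(x)=(-1)^{\pair\chi y}$ for all $\chi\in\Lambda$, and such $y\in\Xi^*$ always exists.
\end{theorem}

\begin{remark}
Write $z_y=tx_0$ with $t$ in the maximal compact subgroup of $A$. The Galois cocycle of $z_y$ is $\bar t^{-1}t=t^2\in A\cap H$. So the theorem also describes $\Ker[\Ho(\RR,H)\to\Ho(\RR,G)]$ by cocycles in $A\cap H$, as \cite[Thm.\,4.1]{CFT1} does for symmetric spaces.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Label the chamber $c_y$ by the class of $\xi=\eta+y$ modulo $2\Lambda^*$. We compare the moves with wall crossings, using Proposition~\ref{types} and Lemma~\ref{crossing}(1).

Let $\alpha$ be of type (C). Among the colors moved by $P_\alpha$, only $D_\alpha$ is a wall of any chamber, and it is a wall of all of them. Crossing it is the move (a).

Let $\alpha$ be of type (Q) with $\alpha\in\Xi$. By \eqref{signphi}, the sign of $\phi_\alpha$ is the same on all chambers. If it is positive, no color moved by $P_\alpha$ is a wall. If it is negative, each of these colors is a wall of every chamber, and the crossings are the moves (b). In cases (a) and (b) the translation vectors lie in $\Xi^*$.

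Let $\alpha$ be of type (Q) with $\alpha\notin\Xi$, and let $D$ be the color moved by $P_\alpha$. Now $\phi_\alpha$ takes both signs, so $D$ is a wall of some chamber and $\nu_D=\frac12\alpha^\vee\in\Xi^*$. We have
\begin{equation}\label{reflection}
s_\alpha(\xi)=\xi-\pair{2\alpha}\xi\,\nu_D.
\end{equation}
Since $2\alpha\in\Lambda$, this reflection preserves $\eta+\Xi^*$ and $2\Lambda^*$. Take $\xi\in\eta+\Xi^*$. If $\pair{2\alpha}\xi$ is even, then $D$ is not a wall of the chamber labeled $\xi$, and $s_\alpha(\xi)\equiv\xi$ modulo $2\Lambda^*$. If it is odd, then $D$ is a wall, and $s_\alpha(\xi)\equiv\xi+\nu_D$ labels the chamber on the other side.

The translations in $\Gamma_P$ preserve each $P(\RR)$-orbit. So every generator of $\tW$ preserves $\eta+\Xi^*$ and keeps each chamber in its real orbit. Hence the map in the theorem is well defined. Its surjectivity and the last assertion follow from Lemma~\ref{chambers}.

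For injectivity, let $D$ be a wall of a chamber. The variety $X$ is homogeneous, and $G$ is generated by $P$ and the $P_\alpha$. So $D$ is moved by some $P_\alpha$. If $\alpha$ is of type (C) or (Q), crossing $D$ is one of the moves above. Otherwise it is realized by a translation in $\Gamma_P$, by Proposition~\ref{types}(3). The action of $A(\RR)$ is also realized by $\Gamma_P$. Lemma~\ref{crossing}(2) completes the proof.
\end{proof}

\subsection{The Weyl group action and Kac labelings}

Let $\Gamma_0\subseteq\Xi^*$ be generated by $\Gamma_P$ and the translation vectors in (a) and (b). Let $\Pi$ be the set of roots occurring in (c). Define $\Pi_0$ as the smallest subset of $\Pi$ with the following properties:
\begin{itemize}
\item $\alpha\in\Pi_0$ whenever $\alpha\in\Pi$ and $2\alpha$ takes an odd value on $\Gamma_0$;
\item $\beta\in\Pi_0$ whenever $\beta\in\Pi$ and $\pair\beta{\alpha^\vee}$ is odd for some $\alpha\in\Pi_0$.
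\end{itemize}
Put
$$\Gamma=\Gamma_0+\sum_{\alpha\in\Pi_0}\ZZ\cdot\tfrac12\alpha^\vee,\qquad
\Pi_1=\Pi\setminus\Pi_0,\qquad
Q_1^\vee=\sum_{\alpha\in\Pi_1}\ZZ\alpha^\vee.$$
Then $2\Xi^*\subseteq\Gamma\subseteq\Xi^*$. Let $\Phi_1$ be the system of restricted roots with base $\Pi_1$, and let $W_1$ be its Weyl group. The system $\Phi_1$ is reduced, because $2\alpha$ is not a root if $\alpha$ is of type (Q). Its closed alcove is
$$\mathcal{A}=\{\xi\in\aX\mid0\le\pair\beta\xi\le1\text{ for all positive }\beta\in\Phi_1\}.$$

\begin{theorem}\label{Weyl}
\begin{enumerate}
\item The group $W_1$ acts on the $\mathbb{F}_2$-space $\Xi^*/\Gamma$ by $y\mapsto wy+(w\eta-\eta)$. The points $z_y$ and $z_{y'}$ lie in one real orbit if and only if the classes of $y$ and $y'$ lie in one $W_1$-orbit.
\item The real orbit corresponding to a $W_1$-orbit $\omega$ contains exactly $[\Gamma:\Gamma_P]\cdot|\omega|$ open $P(\RR)$-orbits.
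\item The abelian group $\Gamma/Q_1^\vee$ acts on $\mathcal{A}$, and the real orbits are in bijection with its orbits on $\mathcal{A}\cap(\eta+\Xi^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The translations in $\tW$ form a lattice which contains $\Gamma_0$ and is stable under $s_\alpha$ for $\alpha\in\Pi$. It contains $\alpha^\vee\in2\Lambda^*$ for these $\alpha$. If $2\alpha$ takes an odd value on this lattice, then by \eqref{reflection} the lattice contains $\frac12\alpha^\vee$. Since $\pair{2\beta}{\frac12\alpha^\vee}=\pair\beta{\alpha^\vee}$, induction gives $\Gamma\subseteq\tW$.

By the definition of $\Pi_0$, every $\beta\in\Pi_1$ takes integer values on $\Gamma$. Hence $w\gamma-\gamma\in Q_1^\vee\subseteq\Gamma$ for all $w\in W_1$ and $\gamma\in\Gamma$. In particular, $\Gamma\rtimes W_1$ is a subgroup of $\tW$. It contains all generators of $\tW$ except the $s_\alpha$ with $\alpha\in\Pi_0$. By \eqref{reflection}, these shift each point of $\eta+\Xi^*$ by an element of $\Gamma$. So the two groups have the same orbits on $\eta+\Xi^*$. Now (1) and (2) follow from Theorem~\ref{main} and Lemma~\ref{chambers}.

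The relation $w\gamma-\gamma\in Q_1^\vee$ also shows that the affine Weyl group $Q_1^\vee\rtimes W_1$ is normal in $\Gamma\rtimes W_1$, with quotient $\Gamma/Q_1^\vee$. Each orbit of the affine Weyl group meets $\mathcal{A}$ in exactly one point. This gives (3).
\end{proof}

\begin{remark}
Consider an irreducible component of $\Phi_1$ with highest root $\delta=\sum m_\alpha\alpha$. A point $\xi\in\mathcal{A}\cap(\eta+\Xi^*)$ defines non-negative integers $p_\alpha=\pair{2\alpha}\xi$ and $p_0=2-\pair{2\delta}\xi$ satisfying
$$p_0+\sum m_\alpha p_\alpha=2.$$
This is a Kac labeling of the extended Dynkin diagram. The point $\xi$ is determined by these labelings and by its projection to the $W_1$-fixed subspace of $\aX$.
\end{remark}

\subsection{Real orbits on toroidal compactifications}

We recall the compactifications of \cite[Thm.\,7.1, Cor.\,7.5]{KK}, in the form given in \cite[\S2.1,\,\S3]{DKKS}. For a suitable base point $x_0$, the local structure theorem gives $\OO\simeq U_X\times Lx_0$ and $Lx_0\simeq\EE$, where $U_X$ is the unipotent radical of a real parabolic subgroup containing $P$. Let $\mathcal{F}$ be a rational fan subdividing the compression cone of $X$ in $\aX$, and let $A_{\mathcal{F}}$ be the corresponding toric embedding of $A_X$. There is a real equivariant embedding $X\subseteq X_{\mathcal{F}}$, with compact real locus, which contains
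$$U_X\times(\EE\times^{A_X}A_{\mathcal{F}})$$
as a $P$-stable open subset. The $G$-orbits of $X_{\mathcal{F}}$ correspond bijectively to the cones $\sigma\in\mathcal{F}$. They are $X^\sigma=Gx_\sigma$, where $x_\sigma\in A_{\mathcal{F}}$ is the distinguished point of the toric orbit attached to $\sigma$. For split $G$ these are the usual toroidal compactifications, and they include the wonderful varieties.

Let $\tW_\sigma$ be the group generated by the translations in $\Gamma_P+(\Xi^*\cap\RR\sigma)$ and by the moves of those roots which vanish on $\sigma$. Here $\RR\sigma$ is the linear span of~$\sigma$.

\begin{theorem}\label{toroidal}
The $G(\RR)$-orbits on $X_{\mathcal{F}}(\RR)$ are in bijection with the pairs $(\sigma,\omega)$, where $\sigma\in\mathcal{F}$ and $\omega$ is a $\tW_\sigma$-orbit in $\eta+\Xi^*$. The orbit attached to such a pair is
$$\Omega_{\sigma,\omega}=G(\RR)\,y(-1)x_\sigma\qquad(\eta+y\in\omega).$$
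The orbit $\Omega_{\tau,\omega'}$ lies in the classical closure of $\Omega_{\sigma,\omega}$ if and only if $\sigma$ is a face of $\tau$ and $\omega\cap\omega'\ne\varnothing$.
\end{theorem}

\begin{proof}
Let $A_\sigma\subseteq A_X$ be the subtorus with cocharacter lattice $\Xi^*\cap\RR\sigma$, and let $A'_\sigma$ be the identity component of its preimage in $A$. The orbit $\OO^\sigma=Px_\sigma$ is open in $X^\sigma$, and $\OO^\sigma/U=\EE/A_\sigma$. So the two lattices of $X^\sigma$ are $\Xi\cap\sigma^\perp$ and $\Lambda\cap\sigma^\perp$. Their duals are the images of $\Xi^*$ and $\Lambda^*$ in $\aX/\RR\sigma$.

We now find the moves for $X^\sigma$. By Proposition~\ref{types}, only roots $\alpha\in\Xi_\QQ\cap\sigma^\perp$ can have moves. For such $\alpha$, the torus $A'_\sigma$ is central in $L_\alpha$. So $R=A'_\sigma\Ru{(P_\alpha)}$ is a normal subgroup of $P_\alpha$ which is contained in $P$ and acts trivially on $P_\alpha/P$.

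Let $N_\sigma$ be the union of the $\OO^{\sigma'}$ over all faces $\sigma'$ of $\sigma$; it is open in $X_{\mathcal{F}}$. The retraction of the affine toric chart of $\sigma$ onto its closed orbit induces a real $P$-equivariant retraction $\rho:N_\sigma\to\OO^\sigma$. The fiber of $\rho|_\OO$ over $x_\sigma$ is $A'_\sigma x_0$. Hence $\rho$ induces an isomorphism $\OO/R\simeq\OO^\sigma/R$, and $\rho^*$ is an isomorphism $\CC(X^\sigma)^R\to\CC(X)^R$. Its inverse is restriction of functions to $X^\sigma$, which commutes with $P_\alpha$. An equivariant birational map between homogeneous spaces is an isomorphism. We thus obtain a real $P_\alpha$-isomorphism
$$P_\alpha x_0/R\simeq P_\alpha x_\sigma/R$$
matching the base points.

It follows that $J_{x_0}=J_{x_\sigma}$. So $\alpha$ has the same type for $X$ and for $X^\sigma$, and in type (Q) the sign of $\phi_\alpha$ at the base point is the same. On both varieties, the colors moved by $P_\alpha$ and the functions $f_\chi$ with $\chi\in\Lambda\cap\sigma^\perp$ are pulled back from this common quotient by smooth morphisms. Hence the vectors $\nu_D$ for $X^\sigma$ are the images of those for $X$. The moves for $X^\sigma$ are therefore induced on $\aX/\RR\sigma$ by the moves of the roots vanishing on $\sigma$. Theorem~\ref{main} for $X^\sigma$ gives the parametrization.

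Suppose that $\sigma$ is a face of $\tau$ and $\eta+y\in\omega\cap\omega'$. Then $y(-1)x_\tau$ lies in the closure of $A(\RR)^\circ y(-1)x_\sigma$, so $\Omega_{\tau,\omega'}$ lies in the closure of $\Omega_{\sigma,\omega}$.

Conversely, assume this inclusion and take $\eta+y'\in\omega'$. The finitely many chambers of $\Omega_{\sigma,\omega}$ have dense union in it. So $y'(-1)x_\tau$ lies in the closure of the chamber of some point $y(-1)x_\sigma$ with $\eta+y\in\omega$. In particular $\OO^\sigma$ meets $N_\tau$, so $\sigma$ is a face of $\tau$. The functions $f_\chi$ with $\chi\in\Lambda\cap\tau^\perp$ are regular and invertible on $N_\tau$. By continuity of their signs, $\pair\chi y\equiv\pair\chi{y'}$ modulo $2$ for these $\chi$. By Lemma~\ref{chambers}, the points $y(-1)x_\tau$ and $y'(-1)x_\tau$ lie in one chamber of $X^\tau$. Thus $\eta+y\in\omega\cap\omega'$.
\end{proof}

\subsection{Examples and counterexamples}

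\begin{example}
Let $G(\RR)=GL_n(\mathbb{D})$ with $\mathbb{D}=\RR$, $\CC$ or $\mathbb{H}$. Let $X(\RR)$ be the set of non-degenerate Hermitian matrices, with $x_0$ the identity matrix. The corner minors give $\Lambda=\Xi=2\ZZ^n$. On Hermitian $2\times2$ matrices, the determinant is a quadratic form of signature $(1,d+1)$, where $d=\dim_\RR\mathbb{D}$. Accordingly, every simple root is of type (Q). We get $\eta=0$, $\Gamma=\ZZ^n$ and $\Pi_1=\Delta$. The real orbits form the set $\frac12\ZZ^n/(\ZZ^n\rtimes S_n)$ of $n+1$ signatures, and the last assertion of Theorem~\ref{main} is Jacobi's rule.
\end{example}

\begin{example}
Let $X$ be symmetric, with $H^\circ=(G^\theta)^\circ$. Take for $A$ the $\theta$-stable torus of \cite[\S2.1]{CFT1}, and order the roots lexicographically, starting with the $\theta$-split part of $A$. Then $x_0\in\OO$, the slice $Z$ is that of \cite[\S4.2]{CFT1}, and $\Xi_\QQ=\{\chi\mid\theta\chi=-\chi\}$. So only roots with $\theta\alpha=-\alpha$ can have moves.

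For such a root $L_\alpha$ is $\theta$-stable and $J_{x_0}^\circ=(S_\alpha^\theta)^\circ$. Type (C) does not occur. Type (Q) means that the real symmetric pair of $(S_\alpha,\theta)$ is $(\mathfrak{so}_{1,d+1},\mathfrak{so}_{d+1})$ or $(\mathfrak{so}_{1,d+1},\mathfrak{so}_{1,d})$, with $\pair{2\alpha}\eta=0$ or $1$ respectively. Since $\theta\chi=-\chi$, the function \eqref{function} for $x=x_0$ is $J_{x_0}^\circ$-invariant on $F$, hence constant. So $\nu_D=\frac12\alpha^\vee$ for every color moved by a root of type (Q). By \eqref{reflection}, $s_\alpha$ then acts on chambers as the move (b), or trivially, when $\alpha\in\Xi$.

Thus, for a symmetric space, the real orbits are the classes of open $P(\RR)$-orbits under the equivalence generated by the simple reflections of type (Q). No other elements of the little Weyl group are needed.
\end{example}

\begin{example}
For spherical spaces the translations (b) are indispensable, even if $G$ is split. Let $T\subset SL_3$ be the diagonal torus, with simple roots $\alpha,\beta$, and let $U_{\alpha+\beta}$ be the highest root subgroup. Put
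$$G=SL_3\times T,\qquad H=\{(t^2u,t)\mid t\in T,\ u\in U_{\alpha+\beta}\}.$$
The group $H$ is connected, solvable and split. So $\Ho(\RR,H)$ is trivial and there is a single real orbit. The open Bruhat cell of the flag variety is $H$-stable. Its quotient by $U_{\alpha+\beta}$ is a plane, on which $t$ acts with eigenvalues $\alpha(t)^2$ and $\beta(t)^2$. Hence $X=G/H$ is spherical and has four open $P(\RR)$-orbits, one for each quadrant.

No subquotient of the Weyl group $S_3$ acts transitively on four elements. So the real orbits are not the orbits of \emph{any} action of the little Weyl group on the open $P(\RR)$-orbits. This is related to the failure of the braid relations found in \cite{CFT2}.
\end{example}

\begin{example}
Theorem~\ref{main} does not extend to all homogeneous spaces. Let $G=SU_{1,n}$ with $n\ge2$, and let $H$ be an anisotropic maximal torus. The real points of $X=G/H$ are the ordered decompositions of the Hermitian space $\CC^{1,n}$ into $n+1$ orthogonal lines. Exactly one line is positive, and its position determines the real orbit. So there are $n+1$ real orbits.

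On the other hand, $\dim A=1$. By Lemma~\ref{chambers}, the real locus of any $P$-orbit has at most two connected components. Hence no $P$-orbit, and in particular no slice $Ax$, meets all real orbits. For $n=2$, the generic $P$-orbits in $X$ have codimension one.
\end{example}

\end{document}
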